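\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsum}[1]{\sideset{}{^*}\sum_{#1}}

\title{On a nearly sharp bound for Schur's theorem in shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that once $N \geq \exp(Ck(\log k)^2/\log\log k)$, every $k$-colouring of the primes up to $N$ has a colour class in which $p_1 - p_2 = p_3 - 1$ is soluble. The previous bound was triply exponential, and $N$ must be at least exponential in $k$.
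\end{abstract}

\maketitle

\section{Introduction}

Write $r(k)$ for the least $N$ such that, however $[N]$ is coloured with $k$ colours, some colour class contains a solution to $x+y=z$. Schur~\cite{Sch17} showed that this number is finite, and his arguments give
\begin{equation}\label{Schur}
k \ll \log r(k) \ll k \log k \qquad (k \geq 2).
\end{equation}

Li and Pan~\cite{LP12} found the analogue for the shifted primes $\mb{P}-1$. Denote by $r_p(k)$ the least $N$ such that every $k$-colouring of $\mb{P} \cap [N]$ admits primes $p_1,p_2,p_3$ of one colour with
$$p_1 - p_2 = p_3 - 1.$$
This equation says that $(p_2-1)+(p_3-1) = p_1-1$, so $r_p(k) \geq r(k)$. The transference argument of Li and Pan bounds $r_p(k)$ by a tower of four exponentials. Wang removed one of them, and we know of no later improvement.

\begin{theorem}[Wang~\cite{Wan21}]\label{Wang}
One has $r_p(k) \leq \exp(\exp(\exp(k^{O(1)})))$.
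\end{theorem}

Our main result removes two more, and determines the power of $k$ in the exponent.

\begin{theorem}\label{main}
For $k \geq 3$ one has
$$r_p(k) \leq \exp\left( O\left( \frac{k (\log k)^2}{\log\log k} \right) \right).$$
Consequently $\log r_p(k) = k^{1+o(1)}$.
\end{theorem}

The exponent here exceeds that of Schur's upper bound in the integers by a factor $\log k/\log\log k$. We shall deduce the theorem from the case $m=3$ of the following statement.

\begin{theorem}\label{cliques}
There is an absolute constant $C$ with the following property. Let $k \geq 1$, $m \geq 3$ and $n = km$, and suppose that $\log N \geq Cn(\log n)^2/\log\log n$. Then for every $k$-colouring of $\mb{P} \cap [N]$ there are $x_1 < \dots < x_m$ in $[N]$ such that the numbers $x_j - x_i + 1$, for $i<j$, are primes of a single colour.
\end{theorem}

Both theorems use the recent proof that Landau--Siegel zeros do not exist~\cite{OAI26, Ban26, Ker26}, which we state as Theorem~\ref{no Siegel}. It is needed only in the last step. From classical results alone our method still gives a single exponential.

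\begin{theorem}\label{classical}
For $k \geq 2$ one has $r_p(k) \leq \exp(O(k^2(\log k)^3))$, by a proof which does not use Theorem~\ref{no Siegel}.
\end{theorem}

Wang combined the bootstrapping method of Sanders~\cite{San20} with the density increment argument of Ruzsa and Sanders~\cite{RS08}. Each round of her proof eliminates one colour and roughly cubes the logarithm of the reciprocal of the density. We also run one round per colour, but we return to the neighbourhood argument from the usual proof of Schur's theorem. Given a set $B$, we look for $y \in B$ such that $x-y+1$ is prime for many $x \in B$, and we keep those $x$ for which this prime has the most popular colour. The aim is to lose only a factor $O(k\log N)$ in each round.

For general sets this is impossible. Green~\cite{Gre24} proved that every subset of $[N]$ of density at least $N^{-c}$ has a difference in $\mb{P}-1$, but such differences may be rare. For example, take the $x \leq N$ which are $0$ or $1$ modulo every odd prime up to $w = \log N/\log\log N$. This set has density $N^{-o(1)}$, and only a proportion $O((3/4)^{\pi(w)})$ of its pairs have $x-y+1$ prime. We therefore work with \emph{spread} sets, which are not much denser on any subprogression. The heart of the paper is Proposition~\ref{counting}. It shows that, after the $W$-trick of~\cite{Gre05}, a proportion $\gg 1/\log N$ of the pairs in a spread set are of the required kind, even for densities as small as $\exp(-c\log N\log\log\log N/\log\log N)$. Any set becomes spread on a suitable progression, and one potential function accounts for the cost of all these restrictions.

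Several ideas are borrowed. Passing to a structure on which a set is spread is a familiar form of the density increment method, used for instance by Kelley and Meka~\cite{KM23}. Bloom and Maynard~\cite{BM22} bounded the Fourier mass at rationals by means of high moments, and Lemma~\ref{level} is a relative of the arithmetic level-$d$ inequality of Green and Sawhney~\cite{GS24}. Their inequality requires the moduli to be at most $N^{1/(32\log(1/\alpha))}$ at density $\alpha$, which is too restrictive here, so we give a direct proof. The expansion of the major arcs over zeros of $L$-functions follows Green~\cite{Gre24}, and the treatment of the exceptional modulus follows~\cite{RS08, Wan21}. For more general equations over the primes, see L\^e~\cite{Le12} and Chapman and Chow~\cite{CC24}.

Notation is fixed in Section 2, and Section 3 evaluates the exponential sum over primes. Section 4 bounds the Fourier energy of a spread set near rationals. These estimates are combined in Section 5 to count shifted primes among the differences. Section 6 contains the bootstrapping lemma, which we iterate in Section 7 to prove the theorems.

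\section{Notation}

We write $[N] = \{1,\dots,N\}$, $\mb{T} = \mb{R}/\mb{Z}$ and $e(\theta) = e^{2\pi i\theta}$. The functions $\Lambda$, $\phi$ and $\omega$ have their usual meanings, $v_p$ is the $p$-adic valuation, and $\chi_0$ is the character modulo $1$. A starred sum runs over reduced residues. For finitely supported $f$ on $\mb{Z}$ and integrable $U$ on $\mb{R}$, put
$$\widehat{f}(\theta) = \sum_{x \in \mb{Z}} f(x)e(-x\theta), \qquad \widetilde{U}(\xi) = \int_{\mb{R}} U(u)e(-\xi u)\,du.$$
Single points count as arithmetic progressions.

Throughout, $\eps>0$ is a small absolute constant, to be fixed in the proof of Proposition~\ref{counting}, and $N$ is large in terms of $\eps$. Implied constants are absolute, and until $\eps$ is fixed they do not depend on it. Define $w$, $W$ and $\eta$ by
\begin{equation}\label{parameters}
w\log w = \log N, \qquad W = \prod_{p \leq w} p, \qquad \eta = \frac{\log\log w}{40\log w}.
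\end{equation}
Then $W \leq 4^w = N^{o(1)}$ and $\eta \asymp \log\log\log N/\log\log N$.

Fix a smooth function $V : \mb{R} \to [0,1]$ which is supported in $[1/20,2]$ and equals $1$ on $[1/10,1]$. For positive integers $M$ and $d$, let $X = dM$ and
$$F_{M,d}(n) = \frac{\phi(d)}{d}\Lambda(dn+1)V\left(\frac{dn+1}{X}\right),$$
with $F_{M,d}(n) = 0$ for $n \leq 0$.

\section{Fourier transform of $F_{M,d}$}

\subsection{Preliminaries}

For $H \geq 3$, let $Z(H)$ be the multiset of pairs $(\chi,\rho)$, where $\chi$ is a primitive character of conductor at most $H$ and $\rho$ is a zero of $L(s,\chi)$ with $0 < \Re\rho < 1$ and $|\Im\rho| \leq H$. The next lemma collects the classical zero-free region and the log-free density estimates of Gallagher~\cite{Gal70} and Bombieri~\cite[Th\'eor\`eme 14]{Bom87}. All of these statements can be found in~\cite[Sections 1 and 2]{TZ}.

\begin{lemma}\label{zeros}
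There are absolute constants $0<c_1<1/2$ and $C_1 \geq 1$ such that the following hold for all $H \geq 3$.
\begin{enumerate}[(i)]
\item At most one pair $(\chi,\rho) \in Z(H)$ has $\Re\rho \geq 1 - c_1/\log H$. If there is one, call it $(\chi_1,\beta_1)$. Then $\beta_1$ is real, $\chi_1$ is real and non-principal, and $1-\beta_1 \gg 1/r_1$, where $r_1$ is the conductor of $\chi_1$.
\item For $\sigma \geq 0$, the number of other pairs in $Z(H)$ with $\Re\rho > 1-\sigma$ is $O(\nu H^{C_1\sigma})$. Here $\nu = (1-\beta_1)\log H$ if $(\chi_1,\beta_1)$ exists, and $\nu = 1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{definition}\label{exceptional}
Apply Lemma~\ref{zeros} with $H = N^{30\eps}$. We call $N$ \emph{exceptional} if $(\chi_1,\beta_1)$ exists and $r_1 \leq N^{\eps}$. In this case we set
$$D = N^{\eps}, \quad \bar{d} = r_1, \quad \lambda = \min\{1,(1-\beta_1)\log N\}, \quad \mc{Z} = Z(D^{30}) \setminus \{(\chi_1,\beta_1)\}.$$
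Otherwise we set
$$D = N^{\eps/30}, \quad \bar{d} = 1, \quad \lambda = 1, \quad \mc{Z} = Z(D^{30}).$$
\end{definition}

In both cases
\begin{equation}\label{lambda}
\lambda \gg 1/\bar{d} \geq 1/D.
\end{equation}
The following result shows that in fact $\lambda \gg 1$. It will not be used before Section 7.

\begin{theorem}[OpenAI~\cite{OAI26}; see also~\cite{Ban26} and {\cite[Theorem 1]{Ker26}}]\label{no Siegel}
There is an absolute constant $c>0$ such that $(1-\beta)\log r \geq c$ whenever $\chi$ is a real primitive non-principal character of conductor $r$ and $\beta \in (0,1)$ is a zero of $L(s,\chi)$.
\end{theorem}

\begin{lemma}\label{zero sum}
If $X \geq N^{1/2}$, then
$$\sum_{(\chi,\rho) \in \mc{Z}} X^{\Re\rho - 1} \ll \lambda\exp\left(-\frac{c_1}{120\eps}\right).$$
\end{lemma}

\begin{proof}
Let $H = N^{30\eps}$. In either case of Definition~\ref{exceptional}, $\mc{Z}$ is contained in $Z(H)$ and omits $(\chi_1,\beta_1)$, and $\nu \leq \lambda$. Since $\eps$ is small, $H^{C_1} \leq X^{1/2}$. Let $n(\sigma)$ be the number of pairs in $\mc{Z}$ with $\Re\rho > 1-\sigma$. By Lemma~\ref{zeros}, the sum equals
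$$\int_{c_1/\log H}^{\infty} n(\sigma)X^{-\sigma}\log X\,d\sigma \ll \lambda\int_{c_1/\log H}^{\infty} X^{-\sigma/2}\log X\,d\sigma \ll \lambda\exp\left(-\frac{c_1\log X}{2\log H}\right),$$
and the lemma follows.
\end{proof}

We say that a pair $(M,d)$ of positive integers is \emph{admissible} if
$$N^{3/4} \leq M \leq N, \qquad d \leq D^3, \qquad W\bar{d} \mid d.$$
For the rest of this section we fix an admissible pair, and write $F = F_{M,d}$ and $Q = D^{12}$. Put
$$U(u) = \begin{cases} V(u)\left(1-(Xu)^{\beta_1-1}\right) & \text{if $N$ is exceptional,} \\ V(u) & \text{otherwise.} \end{cases}$$
In the exceptional case, $1-(Xu)^{\beta_1-1} \asymp \lambda$ on the support of $V$, and the first two derivatives of this factor are $O(1-\beta_1) = O(\lambda)$. So in both cases
\begin{equation}\label{U}
U \geq 0, \qquad U \gg \lambda \text{ on } [1/10,1], \qquad \widetilde{U}(\xi) \ll \lambda(1+|\xi|)^{-2}.
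\end{equation}

\subsection{The major arcs}

Let $\mfr{M} \subseteq \mb{T}$ be the union of the arcs $\{a/q + \xi/M : |\xi| \leq Q\}$ over $1 \leq a \leq q \leq Q$ with $(a,q)=1$. They are disjoint, because $2Q^3 < M$.

Let $\chi$ be a primitive character of conductor $r$, and let $(a,q)=1$. If $r \mid dq$, define
$$g_\chi(a/q) = \frac{\phi(d)}{\phi(dq)} \sum_{\substack{n \bmod q \\ (dn+1,q)=1}} \overline{\chi}(dn+1)e(-an/q),$$
and otherwise let $g_\chi(a/q) = 0$. The sum has $\phi(dq)/\phi(d)$ terms, so $g_\chi(a/q)$ is an average and $|g_\chi(a/q)| \leq 1$. Define also
$$J_\rho(\xi) = \int_0^\infty V(u)u^{\rho-1}e(-\xi u)\,du.$$

\begin{prop}\label{major}
If $q \leq Q$, $(a,q)=1$ and $|\xi| \leq Q$, then
$$\widehat{F}\left(\frac{a}{q}+\frac{\xi}{M}\right) = Me(\xi/X)\Big(g_{\chi_0}(a/q)\widetilde{U}(\xi) - \sum_{(\chi,\rho)\in\mc{Z}} g_\chi(a/q)X^{\rho-1}J_\rho(\xi)\Big) + O\left(\frac{M\log^2N}{D^3}\right).$$
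\end{prop}

\begin{proof}
For $l$ coprime to $dq$, orthogonality gives
$$\phi(d)\,1_{l \equiv 1 \bmod d}\; e\left(-\frac{a}{q}\cdot\frac{l-1}{d}\right) = \sum_\chi g_\chi(a/q)\chi(l),$$
where $\chi$ runs over the $\phi(dq)$ primitive characters whose conductors divide $dq$. The sum of $\Lambda(l)$ over the $l \leq 2X$ not coprime to $dq$ is $O(\log^2N)$. Substituting $l = dn+1$, we obtain
\begin{equation}\label{characters}
\widehat{F}\left(\frac{a}{q}+\frac{\xi}{M}\right) = \frac{e(\xi/X)}{d}\sum_\chi g_\chi(a/q)\sum_l \Lambda(l)\chi(l)V(l/X)e(-\xi l/X) + O(Q\log^2N).
\end{equation}

All the conductors are at most $dq \leq D^{15}$. For $X/20 \leq x \leq 2X$, the truncated explicit formula~\cite[Chapters 17 and 19]{Dav00} states that
$$\sum_{l \leq x}\Lambda(l)\chi(l) = 1_{\chi=\chi_0}\,x - \sum_{|\Im\rho| \leq D^{30}}\frac{x^\rho-1}{\rho} + O(XD^{-30}\log^2N),$$
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. The function $V(x/X)e(-\xi x/X)$ has total variation $O(Q)$. By partial summation, the sum over $l$ in (\ref{characters}) is therefore
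$$1_{\chi=\chi_0}\,X\widetilde{V}(\xi) - \sum_{|\Im\rho| \leq D^{30}} X^\rho J_\rho(\xi) + O(QXD^{-30}\log^2N).$$
The error terms contribute $O(Q^2XD^{-30}\log^2N) = O(MD^{-3}\log^2N)$ to (\ref{characters}).

If $N$ is not exceptional, this is the claim. If $N$ is exceptional, then $r_1 \mid d$, so $\chi_1(dn+1)=1$ for all $n$ and $g_{\chi_1} = g_{\chi_0}$. As $\widetilde{V} - X^{\beta_1-1}J_{\beta_1} = \widetilde{U}$, the claim follows again.
\end{proof}

We need bounds for $g_\chi$ and $J_\rho$. The coefficients $g_\chi(a/q)$ need not be small when $q$ is large, because $\chi(dn+1)$ can be an additive character of $n$. In that situation, however, few of them are non-zero.

\begin{lemma}\label{Gauss}
Let $\chi$ be primitive of conductor $r$. There are a divisor $R$ of $r$ and a point $\theta_\chi \in \mb{T}$, depending only on $\chi$ and $d$, with the following property. If $g_\chi(a/q) \neq 0$, then
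$$\frac{a}{q} = \theta_\chi + \frac{a'}{s} + \frac{b}{R} \quad\text{in } \mb{T}, \qquad\text{and}\qquad |g_\chi(a/q)| \leq \frac{\sqrt{R}}{\phi(R)\phi(s)},$$
for some integers $a'$, $b$ and some squarefree $s \mid q$ with $(s,a'dr)=1$. For $\chi = \chi_0$ we have $R=1$ and $\theta_\chi=0$, so that $s=q$.
\end{lemma}

\begin{proof}
We may suppose that $r \mid dq$. For a prime $p$ write $f = v_p(r)$, $j = v_p(q)$ and $v = v_p(d)$, so that $f \leq j+v$. Factorise $\chi = \prod_p\chi_p$, with $\chi_p$ primitive modulo $p^f$, and write $a/q = \sum_p a_p/p^j$ in $\mb{T}$, with each fraction in lowest terms. By the Chinese remainder theorem $g_\chi(a/q) = \prod_p g_p$, where $g_p$ is the average of
$$\overline{\chi}_p(dn+1)e(-a_pn/p^j)$$
over the $n$ modulo $p^j$ with $(dn+1,p^j)=1$.

Suppose first that $v=0$, and put $R_p = p^f$ and $\theta_p=0$. Now $dn+1$ runs over the reduced residues modulo $p^j$. If $f=0$, then $g_p$ is a normalised Ramanujan sum times a phase, and $|g_p|$ equals $1$, $1/(p-1)$ or $0$ according as $j=0$, $j=1$ or $j \geq 2$. If $f \geq 1$, then $g_p$ is a normalised Gauss sum times a phase. It vanishes for $j>f$, and $|g_p| = \sqrt{R_p}/\phi(R_p)$ for $j=f$.

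Suppose next that $v \geq 1$, and put $R_p = p^{\max(0,f-2v)}$. The coprimality condition is now vacuous, and $g_p$ is a Fourier coefficient of the unimodular function $h(n) = \overline{\chi}_p(dn+1)$. Since $p^f \mid d^2R_p$, we have $h(n+R_p) = h(n)h(R_p)$. Fix $\theta_p$ with $e(R_p\theta_p) = h(R_p)$, taking $\theta_p=0$ if $f=0$. Translating $n$ by $R_p$ shows that $g_p=0$ unless $a_p/p^j \in \theta_p + R_p^{-1}\mb{Z}$.

To bound $g_p$ in this case, let $u$ be an integer not divisible by $R_p$. We have
$$h(n+u)\overline{h(n)} = \overline{\chi}_p\left(1+du(dn+1)^{-1}\right).$$
As $n$ varies, the argument on the right is equidistributed among the residues modulo $p^f$ which are congruent to $1+du$ modulo $p^{2v+v_p(u)}$. This modulus is a proper divisor of $p^f$ and $\chi_p$ is primitive, so the average over $n$ is zero. Hence, averaging over $u$ and $n$ modulo $p^j$,
$$|g_p|^2 = \mb{E}_u\, e(-a_pu/p^j)\,\mb{E}_n\, h(n+u)\overline{h(n)} \leq 1/R_p.$$
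In particular $|g_p| \leq \sqrt{R_p}/\phi(R_p)$.

It remains to take $R = \prod_pR_p$ and $\theta_\chi = \sum_p\theta_p$, and to let $s$ be the product of the primes which divide $q$ but not $dr$.
\end{proof}

\begin{lemma}\label{oscillatory}
If $0<\Re\rho<1$ and $t = 1+|\Im\rho|$, then $J_\rho(\xi) \ll t^{-1/2}(1+|\xi|/t)^{-2}$.
\end{lemma}

\begin{proof}
The amplitude $V(u)u^{\Re\rho-1}$ and its first two derivatives are $O(1)$. On its support, the phase $\varphi(u) = (\Im\rho)\log u - 2\pi\xi u$ satisfies $|\varphi''| \asymp |\Im\rho|$. The trivial bound and van der Corput's second derivative test give $J_\rho(\xi) \ll t^{-1/2}$, which suffices when $|\xi| \leq 10t$. When $|\xi| > 10t$ we have $|\varphi'| \geq |\xi|$ and $\varphi'',\varphi''' \ll |\xi|$, so two integrations by parts give $J_\rho(\xi) \ll |\xi|^{-2}$.
\end{proof}

\subsection{The minor arcs}

Vinogradov's estimate~\cite[Theorem 13.6]{IK04} states that if $(a,q)=1$ and $|\alpha-a/q| \leq q^{-2}$, then
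\begin{equation}\label{Vinogradov}
\sum_{l \leq x}\Lambda(l)e(\alpha l) \ll \left(xq^{-1/2} + x^{4/5} + (xq)^{1/2}\right)\log^4x.
\end{equation}

\begin{prop}\label{minor}
If $\theta \notin \mfr{M}$, then $\widehat{F}(\theta) \ll MD^{-3}\log^4N$.
\end{prop}

\begin{proof}
Detecting the condition $l \equiv 1 \pmod d$ with additive characters, we find an integer $j$ such that $\alpha = (\theta+j)/d$ satisfies
$$|\widehat{F}(\theta)| \leq \Big|\sum_l\Lambda(l)V(l/X)e(-\alpha l)\Big|.$$
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q \leq X/Q$ and $|\alpha-a/q| \leq Q/(qX)$. Then $|\theta+j-da/q| \leq Q/M$, and so $q>Q$ because $\theta \notin \mfr{M}$. Partial summation and (\ref{Vinogradov}) give $\widehat{F}(\theta) \ll XQ^{-1/2}\log^4N$, and $XQ^{-1/2} \leq MD^{-3}$.
\end{proof}

\section{Fourier energy of spread sets}

\begin{definition}
A non-empty set $A \subseteq [M]$ is \emph{spread} if
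$$|A \cap P| \leq \left(\frac{|P|}{M}\right)^{1-\eta}|A|$$
for every arithmetic progression $P \subseteq [M]$.
\end{definition}

Taking $P$ to be a point of $A$ shows that a spread set has $|A| \geq M^{1-\eta}$.

Let $\mc{S}$ be the set of squarefree integers $s$ with $1 < s \leq N^{1/8}$ and $(s,W)=1$. The main term in Proposition~\ref{major} gives the rationals with denominator $s$ the weight $1/\phi(s)$. We first show that with this weight they carry little energy in total. Our choice of $\eta$ is dictated by this lemma.

\begin{lemma}\label{level}
Let $L$ be an integer with $N^{1/2} \leq L \leq N$. Suppose that $f : [L] \to \mb{C}$ satisfies
\begin{equation}\label{classes}
\sum_{n \equiv b \bmod q}|f(n)| \leq 2Lq^{\eta-1}
\end{equation}
for all integers $b$ and $1 \leq q \leq L$. Then
$$\sum_{s \in \mc{S}}\frac{1}{\phi(s)}\rsum{a \bmod s}|\widehat{f}(a/s)|^2 \ll L^2(\log w)^{-1/4}.$$
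\end{lemma}

\begin{proof}
The cases $q=1$ and $q=L$ of (\ref{classes}) give $\sum_n|f(n)| \leq 2L$ and $\|f\|_\infty \leq 2N^\eta$. For $s \in \mc{S}$ put
$$f_s(n) = \frac{1}{L}\rsum{a \bmod s}\widehat{f}(a/s)e(an/s) = \frac{1}{L}\sum_x f(x)c_s(n-x),$$
where $c_s$ is Ramanujan's sum. Since $|c_s(n)| \leq \sum_{q \mid (s,n)}q$, it follows from (\ref{classes}) that
\begin{equation}\label{sup}
\|f_s\|_\infty \leq 2\sum_{q \mid s}q^\eta \leq 4^{\omega(s)}s^\eta.
\end{equation}

Fix $Y$ with $w \leq Y \leq N^{1/8}$, and let $\mc{S}_Y = \mc{S} \cap (Y,Y^2]$. Put $G = \sum_{s \in \mc{S}_Y}f_s/\phi(s)$, so that
$$E_Y := \frac{1}{L^2}\sum_{s \in \mc{S}_Y}\frac{1}{\phi(s)}\rsum{a \bmod s}|\widehat{f}(a/s)|^2 = \frac{1}{L}\sum_{n \in [L]}\overline{f(n)}G(n).$$
Let $h = \lfloor \log N/(8\log Y)\rfloor$. By (\ref{parameters}),
$$1 \leq h \leq w, \qquad Y^{4h} \leq L, \qquad N^{1/(2h)} \leq Y^8.$$
H\"older's inequality with the weight $|f|$ gives
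\begin{equation}\label{Holder}
E_Y \leq 2Y^{8\eta}\Big(\frac{1}{L}\sum_{n \in [L]}|G(n)|^{2h}\Big)^{1/(2h)}.
\end{equation}
The frequencies of the periodic function $G^h$ are rationals with denominators at most $Y^{2h}$, so they are $Y^{-4h}$-separated. Write $\mb{E}$ for the mean over a period. The dual form of the large sieve~\cite[Theorem 7.7]{IK04} and Parseval's identity give
\begin{equation}\label{large sieve}
\sum_{n \in [L]}|G(n)|^{2h} \leq (L+Y^{4h})\,\mb{E}|G|^{2h} \leq 2L\,\mb{E}|G|^{2h}.
\end{equation}

Expand $\mb{E}|G|^{2h}$ as a sum over $s_1,\dots,s_{2h} \in \mc{S}_Y$. If a prime divides exactly one of the $s_i$, then it divides the denominator of every frequency of the corresponding product, and this product has mean zero. In the remaining terms, each prime divides either none or at least two of the $s_i$. We bound these terms by (\ref{sup}), and use $s^\eta \leq Y^{-19\eta}s^{20\eta}$ for $s>Y$. With $x_p = 4p^{20\eta}/(p-1)$, this yields
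$$\mb{E}|G|^{2h} \leq Y^{-38\eta h}\prod_{p>w}\Big(1+\sum_{j=2}^{2h}\binom{2h}{j}x_p^j\Big) \leq Y^{-38\eta h}\exp\Big(4h^2\sum_{p>w}x_p^2\Big).$$
In the last step we applied the inequality $e^y-y \leq e^{y^2}$ with $y = 2hx_p$. As $w^{40\eta} = \log w$, Chebyshev's bound gives
$$\sum_{p>w}x_p^2 \ll \sum_{p>w}p^{40\eta-2} \ll \frac{w^{40\eta-1}}{\log w} = \frac{1}{w}.$$
Since $h \leq w$, we conclude that $(\mb{E}|G|^{2h})^{1/(2h)} \ll Y^{-19\eta}$. Together with (\ref{Holder}) and (\ref{large sieve}), this shows that $E_Y \ll Y^{-11\eta}$.

Every element of $\mc{S}$ exceeds $w$, so it lies in $\mc{S}_Y$ for some $Y = w^{2^i} \leq N^{1/8}$ with $i \geq 0$. Finally,
$$\sum_{i \geq 0}w^{-11\eta\cdot 2^i} = \sum_{i \geq 0}(\log w)^{-11\cdot 2^i/40} \ll (\log w)^{-1/4}. \qedhere$$
\end{proof}

To deal with the zeros, we need a version which allows a shift, an extra modulus $R$ and a wider arc. We obtain it by cutting the set into progressions, as in the proof of Gallagher's lemma~\cite{Gal70}.

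\begin{prop}\label{energy}
Let $N^{3/4} \leq M \leq N$, let $A \subseteq [M]$ be spread, and put $\mu = 1_A/|A|$. Let $\theta \in \mb{T}$, let $R$ be a positive integer, and let $T \geq 1$ satisfy $RT \leq N^{1/5}$. Define
$$I_s = \frac{1}{\phi(s)}\rsum{a \bmod s}\ \sum_{b \bmod R}\int_{-T}^{T}\left|\widehat{\mu}\left(\theta+\frac{a}{s}+\frac{b}{R}+\frac{\xi}{M}\right)\right|^2d\xi.$$
Then
$$I_1 \ll (RT)^{2\eta} \qquad\text{and}\qquad \sum_{s \in \mc{S},\ (s,R)=1}I_s \ll (RT)^{2\eta}(\log w)^{-1/4}.$$
\end{prop}

\begin{proof}
Let $L = \lfloor M/(4RT)\rfloor$, so that $N^{1/2} \leq L \leq N$, and put $\Pi(\gamma) = \sum_{j \in [L]}e(jR\gamma)$. The $R$ arcs $\{b/R+\xi/M : |\xi| \leq T\}$ are disjoint. On each of them $|\Pi| \geq L/2$, because the summands lie in a quarter of the unit circle. By Plancherel's theorem, for every $\alpha \in \mb{T}$,
\begin{align}
\sum_{b \bmod R}\int_{-T}^T\left|\widehat{\mu}\left(\alpha+\frac{b}{R}+\frac{\xi}{M}\right)\right|^2d\xi &\leq \frac{4M}{L^2}\int_{\mb{T}}|\widehat{\mu}(\alpha+\gamma)\Pi(\gamma)|^2d\gamma \notag\\
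&= \frac{4M}{L^2}\sum_{x \in \mb{Z}}\Big|\sum_{j \in [L]}\mu(x+jR)e(-jR\alpha)\Big|^2. \label{Gallagher}
\end{align}
Put $\Delta = L^{-\eta}M^{\eta-1}$, and define $f_x(j) = \Delta^{-1}\mu(x+jR)e(-jR\theta)$ for $j \in [L]$. When $\alpha = \theta+a/s$, the inner sum in (\ref{Gallagher}) is $\Delta\widehat{f_x}(Ra/s)$.

For $q \leq L$, a residue class modulo $q$ contains at most $2L/q$ elements of $[L]$. Since $A$ is spread, the sum of $|f_x|$ over such a class is at most
$$\Delta^{-1}\left(\frac{2L}{qM}\right)^{1-\eta} \leq 2Lq^{\eta-1}.$$
Thus each $f_x$ satisfies (\ref{classes}). Moreover, $f_x$ is identically zero for all but at most $2M$ values of $x$. The bound $|\widehat{f_x}(0)| \leq 2L$ now gives
$$I_1 \ll M^2\Delta^2 = (M/L)^{2\eta} \ll (RT)^{2\eta}.$$
If $(s,R)=1$, then multiplication by $R$ permutes the reduced residues modulo $s$. The second estimate therefore follows in the same way, on applying Lemma~\ref{level} to each $f_x$.
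\end{proof}

\section{Counting shifted primes in difference sets}

We now show that the differences of a spread set contain many shifted primes.

\begin{prop}\label{counting}
For a suitable choice of $\eps$ there is an absolute constant $0 < c_2 \leq 1$ such that the following holds. If $(M,d)$ is admissible and $A \subseteq [M]$ is spread, then
$$\left|\{(x,y) \in A^2 : d(x-y)+1 \in \mb{P}\}\right| \geq \frac{c_2\lambda|A|^2}{\log N}.$$
\end{prop}

\begin{proof}
We keep the notation of Section 3. Let $\mu = 1_A/|A|$ and
$$S = \sum_{x,y}\mu(x)\mu(y)F(x-y) = \int_{\mb{T}}|\widehat{\mu}(\theta)|^2\widehat{F}(\theta)\,d\theta.$$
We have $\int_{\mb{T}}|\widehat{\mu}|^2 = 1/|A| \leq N^\eta/M$. The minor arcs and the error term of Proposition~\ref{major} therefore contribute $O(N^\eta D^{-3}\log^4N)$, which is $o(\lambda)$ by (\ref{lambda}). Hence
\begin{equation}\label{split}
S = S_1+S_2-S_3+o(\lambda).
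\end{equation}
Here $S_1$ and $S_2$ come from the term $g_{\chi_0}\widetilde{U}$ on the arcs with $q=1$ and $q>1$ respectively, and $S_3$ comes from the sum over $\mc{Z}$.

\emph{The main term.} By (\ref{U}), the bound $|\widehat{\mu}| \leq 1$ and Fourier inversion,
$$S_1 = \int_{-Q}^Q|\widehat{\mu}(\xi/M)|^2e(\xi/X)\widetilde{U}(\xi)\,d\xi = \sum_{x,y}\mu(x)\mu(y)U\left(\frac{x-y}{M}+\frac{1}{X}\right)+O(\lambda/Q).$$
For each $y$, the $x$ with $|x-y| < M/10$ form an interval of at most $M/4$ integers, which has $\mu$-measure at most $4^{\eta-1} \leq 1/2$. By symmetry, the pairs with $x-y \geq M/10$ have total mass at least $1/4$. For these pairs the argument of $U$ lies in $[1/10,1]$. So (\ref{U}) gives $\Re S_1 \geq c_3\lambda$ for an absolute constant $c_3>0$.

\emph{The other rationals.} Let $1<q \leq Q$. By Lemma~\ref{Gauss} and the fact that $W \mid d$, the coefficient $g_{\chi_0}(a/q)$ vanishes unless $q \in \mc{S}$, and then its modulus is at most $1/\phi(q)$. Split the range of $\xi$ dyadically, and apply Proposition~\ref{energy} with $\theta=0$, $R=1$ and $T = \min\{2^i,Q\}$. By (\ref{U}),
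$$S_2 \ll \lambda(\log w)^{-1/4}\sum_{i \geq 0}4^{-i}\,2^{2\eta i} = o(\lambda).$$

\emph{The zeros.} Fix $(\chi,\rho) \in \mc{Z}$. Let $R$ and $\theta_\chi$ be as in Lemma~\ref{Gauss}, and let $t = 1+|\Im\rho|$. Every $s$ supplied by that lemma is coprime to $R$ and lies in $\{1\} \cup \mc{S}$, and distinct fractions $a/q$ give distinct triples $(s,a',b)$. Using Lemma~\ref{oscillatory}, we see that the contribution of $(\chi,\rho)$ to $S_3$ is at most a constant times
$$\frac{X^{\Re\rho-1}\sqrt{R}}{\phi(R)\sqrt{t}}\sum_{\substack{s \in \{1\}\cup\mc{S} \\ (s,R)=1}}\frac{1}{\phi(s)}\rsum{a' \bmod s}\ \sum_{b \bmod R}\int_{-Q}^Q\left|\widehat{\mu}\left(\theta_\chi+\frac{a'}{s}+\frac{b}{R}+\frac{\xi}{M}\right)\right|^2\frac{d\xi}{(1+|\xi|/t)^2}.$$
Since $RQ \leq D^{42} \leq N^{1/5}$, Proposition~\ref{energy} applies with $T = \min\{2^it,Q\}$ for each $i \geq 0$. The expression above is thus
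$$\ll \frac{X^{\Re\rho-1}\sqrt{R}}{\phi(R)\sqrt{t}}\sum_{i \geq 0}4^{-i}(2^iRt)^{2\eta} \ll X^{\Re\rho-1},$$
where we used $\phi(R) \gg R^{3/4}$ and $\eta \leq 1/8$. By Lemma~\ref{zero sum}, $S_3 \ll \lambda\exp(-c_1/(120\eps))$. Neither this implied constant nor $c_3$ depends on $\eps$. We now fix $\eps$ so small that $|S_3| \leq c_3\lambda/4$. Then (\ref{split}) gives $S \geq c_3\lambda/2$.

It remains to remove the weight, which satisfies $0 \leq F \ll \log N$. For each $y$ there are $O(X^{1/2})$ values of $x$ for which $d(x-y)+1$ is a proper prime power not exceeding $2X$. These pairs contribute
$$\ll X^{1/2}|A|^{-1}\log N \leq D^{3/2}M^{\eta-1/2}\log N = o(\lambda)$$
to $S$. Each pair for which $d(x-y)+1$ is prime contributes $O(|A|^{-2}\log N)$, and the proposition follows.
\end{proof}

\section{The bootstrapping lemma}

Let $d_0 = W\bar{d}$, so that $d_0 \leq D^2$, and let $P_0$ be the set of multiples of $d_0$ in $[N]$. For $B \subseteq P_0$ define
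$$\Phi(B) = \max_P\frac{|B \cap P|}{|P|^{1-\eta}},$$
where $P$ runs over the non-empty arithmetic progressions contained in $P_0$. Note that $\Phi(P_0) = |P_0|^\eta$.

This one quantity replaces the separate records of density, length and common difference kept in~\cite{Wan21}. While $\Phi(B)$ is large, a progression attaining the maximum is long, and $B$ is spread on it. Restricting $B$ to that progression does not change $\Phi(B)$. The only loss in a round therefore comes from passing to a monochromatic neighbourhood. It is measured by
$$K = \frac{k\log N}{c_2\lambda}.$$

\begin{lemma}\label{bootstrap}
Let $\mb{P} \cap [N]$ be $k$-coloured, and suppose that $B \subseteq P_0$ satisfies $\Phi(B) \geq (2/D)^\eta\Phi(P_0)$. Then there are $y \in B$ and $B' \subseteq B$ such that
\begin{enumerate}[(i)]
\item $B'-y+1$ is a monochromatic subset of $\mb{P} \cap [N]$;
\item $\Phi(B') \geq \Phi(B)/K$.
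\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ attain the maximum in the definition of $\Phi(B)$, and let $M = |P|$. Since $\Phi(B) \leq M^\eta$ and $|P_0| \geq N/(2D^2)$, we have
$$M \geq 2|P_0|/D \geq N/D^3 \geq N^{3/4}.$$
The common difference $d$ of $P$ is a multiple of $d_0$, and $d(M-1) \leq d_0|P_0|$. Hence $d \leq 2d_0|P_0|/M \leq D^3$, and $(M,d)$ is admissible.

Write $P = \{x_0+dn : n \in [M]\}$ and $A = \{n \in [M] : x_0+dn \in B\}$. Every progression $P' \subseteq P$ satisfies
$$|B \cap P'| \leq \Phi(B)|P'|^{1-\eta} = \left(\frac{|P'|}{M}\right)^{1-\eta}|B \cap P|,$$
which says that $A$ is spread. By Proposition~\ref{counting} and averaging, there is $y \in B \cap P$ such that $x-y+1$ is prime for at least $c_2\lambda|B \cap P|/\log N$ elements $x$ of $B \cap P$. All these primes lie in $[N]$. Let $B'$ consist of the $x$ for which the prime has the most frequent colour. Then (i) holds, and
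$$\Phi(B') \geq \frac{|B'|}{M^{1-\eta}} \geq \frac{|B \cap P|}{KM^{1-\eta}} = \frac{\Phi(B)}{K}. \qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{cliques} and~\ref{classical}}

Iterating Lemma~\ref{bootstrap} gives the following criterion.

\begin{lemma}\label{criterion}
Let $k \geq 1$ and $m \geq 3$. If $N$ is sufficiently large and
\begin{equation}\label{condition}
km\log K \leq \eta\log(D/2),
\end{equation}
then the conclusion of Theorem~\ref{cliques} holds.
\end{lemma}

\begin{proof}
Put $\ell = k(m-2)+1 \leq km$ and $B_0 = P_0$. By (\ref{condition}), $K^{-\ell} \geq (2/D)^\eta$, so Lemma~\ref{bootstrap} can be applied $\ell$ times in succession. This produces sets $B_0 \supseteq B_1 \supseteq \dots \supseteq B_\ell$ and points $y_i \in B_{i-1}$ such that, for $1 \leq i \leq \ell$, we have $\Phi(B_i) \geq K^{-i}\Phi(P_0)$ and $B_i-y_i+1$ is a monochromatic set of primes. In particular $B_\ell$ is non-empty, and we pick $y_{\ell+1} \in B_\ell$.

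If $i<j \leq \ell+1$, then $y_j \in B_{j-1} \subseteq B_i$. Therefore $y_j-y_i+1$ is a prime whose colour depends only on $i$, and in particular $y_i<y_j$. By the pigeonhole principle, some $m-1$ indices $i \leq \ell$ give the same colour. The corresponding $y_i$, together with $y_{\ell+1}$, are the required $m$ integers.
\end{proof}

Recall that $\eps$ is now fixed and $D \geq N^{\eps/30}$. Hence
\begin{equation}\label{budget}
\eta\log(D/2) \gg \frac{\log N\,\log\log\log N}{\log\log N}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cliques}]
The conclusion persists when $N$ is increased, so we may take $N = \lceil\exp(Cn(\log n)^2/\log\log n)\rceil$. Suppose first that $n$ is large in terms of $C$. Then $\log\log N \sim \log n$, and by (\ref{budget}) the right side of (\ref{condition}) is $\gg Cn\log n$. By Theorem~\ref{no Siegel} we have $\lambda \gg 1$, so the left side is $\ll n\log n$. Neither implied constant depends on $C$. Thus (\ref{condition}) holds for a large enough $C$, and Lemma~\ref{criterion} applies.

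A $k$-colouring is also a $k'$-colouring for every $k'>k$. The finitely many remaining pairs $(k,m)$ are therefore covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{cliques} with $m=3$, and put
$$p_1 = x_3-x_1+1, \qquad p_2 = x_2-x_1+1, \qquad p_3 = x_3-x_2+1.$$
These primes have the same colour, and $p_1-p_2 = p_3-1$. The final assertion follows from $r_p(k) \geq r(k)$ and (\ref{Schur}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
We may assume that $k$ is large. It suffices to verify (\ref{condition}) with $m=3$ for one of
$$N_0 = \left\lceil\exp\left(\frac{Ck(\log k)^2}{\log\log k}\right)\right\rceil \qquad\text{and}\qquad N_1 = \left\lceil\exp(k^2(\log k)^3)\right\rceil,$$
where $C$ is a large constant. Write $\lambda(N)$ for the value of $\lambda$ attached to $N$. If $\lambda(N_0) \geq k^{-3}$, then $\log K \ll \log k$ at $N = N_0$, and (\ref{condition}) holds there as in the proof of Theorem~\ref{cliques}.

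Otherwise $N_0$ is exceptional, and its pair $(\chi_1,\beta_1)$ satisfies $r_1 \leq N_0$ and $1-\beta_1 < k^{-3}$. Since $k$ is large,
$$r_1 \leq N_1^\eps \qquad\text{and}\qquad 1-\beta_1 \leq \frac{c_1}{\log(N_1^{30\eps})}.$$
By the uniqueness in Lemma~\ref{zeros}(i), $N_1$ is exceptional with the same pair. So (\ref{lambda}) gives $\lambda(N_1) \gg 1/r_1 \geq 1/N_0$. At $N = N_1$, the left side of (\ref{condition}) is therefore
$$\ll k\log N_0 \ll \frac{k^2(\log k)^2}{\log\log k},$$
whereas by (\ref{budget}) the right side is $\gg k^2(\log k)^2\log\log k$. Hence (\ref{condition}) holds at $N_1$.
\end{proof}

\section{Concluding remarks}

The primes in Theorem~\ref{main} can be taken to be distinct. Indeed, apply Theorem~\ref{cliques} with $m=4$, and note that $x_1,x_2,x_3$ and $x_1,x_2,x_4$ cannot both be arithmetic progressions.

We have not been able to prove $\log r_p(k) \ll k\log k$, which would match the upper bound in (\ref{Schur}). The extra factor in Theorem~\ref{main} is $1/\eta$, and Lemma~\ref{level} does not allow $\eta$ to be of a larger order. To see why, let $f$ be the normalised indicator function of a set which occupies a proportion about $p^{-\eta}$ of the residue classes modulo each prime $p \in (w,2w]$. These primes alone contribute about $L^2w^\eta/\log w$ to the sum in the lemma, and this is much larger than $L^2$ once $\eta \geq 2\log\log w/\log w$. Closing the gap therefore seems to need a different treatment of the primes slightly larger than $w$.

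\end{document}
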